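\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\O{\mathcal{O}}
\def\X{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Optimal Bounds for Periods under Good Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{periodic points, good reduction, ramification, dynamical systems}
\subjclass[2020]{37P35, 37P20, 11S82}

\begin{abstract}
The primitive period of a periodic point of a morphism with good reduction over a $p$-adic field $K$ factors as $mrp^e$, where $m$ is the period of the reduced point and $r$ is the order of the action on a cotangent space. For every $K$ we determine exactly which triples $(m,r,e)$ occur. We also prove an optimal bound for the whole period that is linear in the ramification index. For all but finitely many fields of each ramification index, we find the largest period on projective space of every dimension.
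\end{abstract}

\maketitle

\section{Introduction}
A periodic point of a morphism with good reduction reduces to a periodic point over the residue field, and the ratio of the two periods is severely restricted. Our aim is to find the exact restrictions, in any dimension and with any amount of ramification. The following notation is fixed throughout.
\begin{itemize}
\item $K$ is a finite extension of $\Q_p$, with ring of integers $R$, uniformizer $\pi$, and residue field $k$ of cardinality $q$.
\item $v$ is the valuation on $\overline{K}$ with $v(\pi)=1$, and
\[
\kappa=\frac{p\,v(p)}{p-1},\qquad\text{so that}\quad 1<\kappa\le 2v(p).
\]
\item $K_d$ is the unramified extension of $K$ of degree $d$, and $\mu(K_d)$ is its group of roots of unity.
\item $\X$ is a separated $R$-scheme of finite type and $\phi:\X\to\X$ is an $R$-morphism.
\item $P\in\X(R)$ has primitive period $n$, and its reduction $\overline{P}$ has primitive period $m$.
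\item $V$ is the cotangent space at $\overline{P}$ of the special fiber of the scheme theoretic union of the orbit of $P$, and $r_V$ is the order of $\phi^m$ on $V$.
\end{itemize}

For smooth projective $\X$, Hutz \cite[Theorems 1 and 2]{Hutz} proved that $n=mr_Vp^e$, where $e\le 1+\log_2 v(p)$ if $p$ is odd. For $p=2$ his bound has the golden ratio as the base of the logarithm. In Section \ref{sect_rings} we translate the problem into one about finite $R$-algebras. In Section \ref{sect_period} we prove the following two theorems, which replace these bounds by a necessary and sufficient condition.

\begin{thm}\label{thm_bound}
We have $n=mr_Vp^e$ with $e\ge0$ and
\[
p^e\le 2\kappa,\qquad\text{that is,}\qquad p^{e-1}(p-1)\le 2v(p).
\]
If $p=2$, then $(r_V,e)\ne(2,0)$.
\end{thm}

\begin{thm}\label{thm_converse}
Let $K$ be any finite extension of $\Q_p$. Let $m,r\ge1$ and $e\ge0$ be integers with $p^e\le2\kappa$ and $(p,r,e)\neq(2,2,0)$. Let $d\ge rp^e$ satisfy $\#\P^d(k)\ge m$. Then there are an endomorphism of $\P^d_R$ of degree at least $2$ and a point $P\in\P^d(R)$ of primitive period $mrp^e$ such that $\overline{P}$ has primitive period $m$ and $r_V=r$.
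\end{thm}

Theorem \ref{thm_bound} requires neither smoothness nor projectivity. In dimension one its inequality is due to Zieve \cite{Zieve}; see \cite[Theorem 2.28]{Silverman}. For $p=2$ Zieve has the stronger inequality $2^e\le\kappa$, and Theorem \ref{thm_converse} shows that this fails in higher dimension over every $2$-adic field.

In higher dimension, Fakhruddin \cite{Fakhruddin} proved that periods are bounded without assuming smoothness, and Huang \cite{Huang} derived from his method an explicit bound that is exponential in $v(p)$. For \'etale maps, Bell, Ghioca, and Tucker \cite{BGT} obtained a bound, valid also for subvarieties, in which the exponent of $p$ is again about $\log_2v(p)$. Pezda bounded the cycle lengths of polynomial maps in several variables \cite{Pezda03,Pezda05}, found all of them when $v(p)=1$ \cite{Pezda15}, and gave a finite procedure for computing them over a given ring \cite{Pezda21}.

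The next theorem takes the dimension into account. For $\ell$ prime to $p$, let $c(\ell)$ be the least $c\ge0$ such that $\GL_c(k)$ has an element of order $\ell$.

\begin{thm}\label{thm_dim}
Suppose that $\dim V\le d$, as is the case if $\X$ is smooth of relative dimension $d$. Write $n/m=\ell p^s$ with $p\nmid\ell$. Then $c(\ell)\le d$ and
\[
p^s\le\kappa\cdot\max\{1,\,2(d-c(\ell))\}.
\]
\end{thm}

For $d\ge1$, let $B(K,d)$ be the largest value of $n/m$ among all $(\X,\phi,P)$ with $\dim V\le d$. Let $p^a$ be the largest power of $p$ not exceeding $\kappa$. In Section \ref{sect_max} we prove the following.

\begin{thm}\label{thm_max}
\mbox{}
\begin{enumerate}
\item The largest primitive period of a point of $\P^d(K)$ under an endomorphism of $\P^d_R$ is $\#\P^d(k)\cdot B(K,d)$. It is attained in degree at least $2$.
\item If $d\ge2$, then
\[
\#\mu(K_d)\le B(K,d)\le(q^d-1)p^a.
\]
Both inequalities are equalities if $K_d$ contains a primitive $p^a$-th root of unity.
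\item If $q>2\kappa$, then $B(K,d)=\#\mu(K_d)$ for every $d\ge1$.
\end{enumerate}
\end{thm}

The upper bound in (2) is attained over the unramified extension of $\Q_p(\zeta_{p^a})$ with residue field $k$, whose ramification index is at most $v(p)$. So it is the best possible bound in terms of $q$, $d$, and an upper bound for the ramification index. The hypothesis of (3) holds whenever $q>4v(p)$, and hence for all but finitely many fields of a given ramification index. It cannot be relaxed to $q\ge2\kappa$; see the remark at the end of the paper. We do not determine $B(K,d)$ for the individual fields not covered by (2) or (3).

Passing to a completion in Theorems \ref{thm_bound} and \ref{thm_max} gives the following.

\begin{cor}
Let $X$ be a smooth projective variety of dimension $d\ge2$ over a number field $L$. Let $\phi:X\to X$ have good reduction at a prime above $p$ with residue field $k$ and ramification index $v(p)$, and let $\overline{X}$ be the special fiber. Then every periodic point in $X(L)$ has primitive period
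\[
n\le\frac{p\,v(p)}{p-1}\,(q^d-1)\,\#\overline{X}(k).
\]
If $L=\Q$, then $e=0$ for $p\ge5$, $e\le1$ for $p=3$, and $e\le2$ for $p=2$.
\end{cor}

\section{Orbit Rings}\label{sect_rings}
We work with the coordinate ring of the orbit, an idea due to Fakhruddin \cite{Fakhruddin}. For $N\ge1$, let $C=C_N$ be the ring of functions $\Z/N\Z\to R$. For $h\in C$ put $v(h)=\min_t v(h(t))$ and $(\sigma h)(t)=h(t+1)$.

\begin{defn}
An \emph{orbit ring of length $N$} is a $\sigma$-stable $R$-subalgebra $A\subseteq R+\pi C$ that separates the points of $\Z/N\Z$. We put
\[
M=A\cap\pi C,\qquad V(A)=M/(M^2+\pi A),
\]
and we write $r(A)$ for the order of $\sigma$ on $V(A)$.
\end{defn}

\begin{lem}\label{lem_basic}
Let $A$ be an orbit ring of length $N$.
\begin{enumerate}
\item $A$ contains $\pi^cC$ for some $c$, and $A$ is local with maximal ideal $M$ and residue field $k$.
\item Elements of $M$ whose classes span $V(A)$ generate $A$ as an $R$-algebra.
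\item $\dim V(A)<N$, and the kernel of $M/M^2\to V(A)$ is the line spanned by $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $A$ separates points, it contains a nonzero multiple of the indicator function of each point. So $\pi^cC\subseteq A$ for some $c$, and $M^{c+1}\subseteq\pi A$. As $A=R+M$ is finite over $R$, this gives (1). The ring $A/\pi A$ is local of dimension $N$ over $k$, with cotangent space $V(A)$. Hence $\dim V(A)<N$, and (2) follows from Nakayama's lemma. Finally, $M^2+\pi A=M^2+\pi R$, and $\pi\notin M^2$ because $M^2\subseteq\pi^2C$.
\end{proof}

Given $(\X,\phi,P)$, we have $m\mid n$; put $N=n/m$. The points $\phi^{mt}(P)$ with $t\in\Z/N\Z$ are distinct and reduce to $\overline{P}$. They define a homomorphism $\O_{\X,\overline{P}}\to C_N$ whose image $A$ is an orbit ring. We call it the \emph{orbit ring of $P$}. The scheme $\Spec A$ is the scheme theoretic union of these points, and $\phi^m$ acts on $A$ as $\sigma$. Thus $V=V(A)$ and $r_V=r(A)$.

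Conversely, every orbit ring occurs on projective space. The proof is an interpolation argument; see \cite{Poonen13} for extension results of this kind over fields.

\begin{prop}\label{prop_realize}
Let $A$ be an orbit ring, let $d\ge\max\{1,\dim V(A)\}$, and let $1\le m\le\#\P^d(k)$. There are an endomorphism $\phi$ of $\P^d_R$ of degree at least $2$ and a periodic point $P\in\P^d(R)$ such that $\overline{P}$ has primitive period $m$ and $A$ is the orbit ring of $P$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_basic}, the finite $R$-scheme $\Spec A$ embeds in $\A^d_R$, and hence as a closed subscheme in $\P^d_R$. Using $\PGL_{d+1}(R)$, we place copies $Z_1,\dots,Z_m$ of it at $m$ distinct points of $\P^d(k)$. Let $Z$ be their disjoint union. Let $g:Z\to Z$ map $Z_i$ to $Z_{i+1}$ by the identity for $i<m$, and $Z_m$ to $Z_1$ by $\Spec\sigma$. It suffices to extend $g$ to $\P^d_R$, for we can then take $P$ to be the point of $Z_1$ given by evaluation at $0$.

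Fix a trivialization of $\O(1)$ on the semilocal scheme $Z$, so that forms restrict to functions on $Z$. Write $g=[g_0,\dots,g_d]$, where the $g_i\in\O(Z)$ generate the unit ideal. For $i=0,\dots,d$ in turn we choose forms $H_i,U_i$ over $R$ of a common degree $D_i\ge2$. Let $Y_i\subseteq\P^d_k$ be the common zero set of the $H_jU_j$ with $j<i$. On each irreducible component of $Y_i$ not contained in $Z$, pick a closed point outside $Z$. We require that
\[
H_i|_Z=g_i,\qquad U_i|_Z=1,
\]
and that $H_i$ and $U_i$ be nonzero at the chosen points. This is possible for large $D_i$, by Serre vanishing for the ideal sheaf of the disjoint union of $Z$ and these points.

By induction $\dim(Y_i\setminus Z)\le d-i$, so $Y_{d+1}\subseteq Z$. Since the $g_i$ have no common zero, $Y_{d+1}$ is empty. Put $D=D_0\cdots D_d$. The forms $H_iU_i^{D/D_i-1}$ have degree $D$ and restrict to the $g_i$. They have no common zero on the special fiber, and hence none on $\P^d_R$. They define $\phi$.
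\end{proof}

\section{The Possible Primitive Periods}\label{sect_period}
\subsection{Preliminary Results}
Our upper bounds come from estimating powers of a difference operator, as in Poonen's interpolation theorem \cite{Poonen14}. The gain comes from giving fractional weights to the coordinates.

Let $A$ be an orbit ring, let $u$ be a power of $\sigma$ of order $N'$, and put $\Delta=u-1$. For $\zeta\in\overline{K}$ with $\zeta^{N'}=1$ define
\begin{equation}\label{eq_L}
L_\zeta(h)=\sum_{t=0}^{N'-1}\zeta^{-t}(u^th)(0).
\end{equation}
Then $L_\zeta(uh)=\zeta L_\zeta(h)$ and $v(L_\zeta(h))\ge v(h)$. Moreover, $L_\zeta$ is not identically zero on $A$, since $A$ contains a nonzero multiple of the indicator function of $0$.

Suppose that $x_1,\dots,x_b$ generate the $R$-algebra $A$, and assign to them real \emph{weights} $w_i$ with $0\le w_i\le v(x_i)$. The generators may be redundant. Let $I_w$ be the $R$-span of the elements $\pi^jx^\alpha$ with $j+\sum\alpha_iw_i\ge w$. Then $I_0=A$, $I_wI_{w'}\subseteq I_{w+w'}$, and $v(h)\ge w$ for $h\in I_w$.

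\begin{lem}\label{lem_weights}
Let $0<\delta\le1$, and suppose that $\Delta x_i\in I_{w_i+\delta}$ for all $i$. Then
\begin{enumerate}
\item $\Delta I_w\subseteq I_{w+\delta}$ for all $w$;
\item $v(\zeta-1)\ge\delta$ whenever $\zeta^{N'}=1$;
\item $N'$ is a power of $p$, and $N'\le\kappa/\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by induction on the degree of a monomial from
\[
\Delta(gh)=g\,\Delta h+h\,\Delta g+\Delta g\,\Delta h.
\]
Choose $h\in A$ with $L_\zeta(h)\ne0$. For all $j\ge1$ we have
\[
j\,v(\zeta-1)+v(L_\zeta(h))=v(L_\zeta(\Delta^jh))\ge j\delta,
\]
which gives (2). If $\zeta$ has prime order different from $p$, then $v(\zeta-1)=0$. If $\zeta$ has order $p^s>1$, then $v(\zeta-1)=\kappa/p^s$. Together with $\kappa/\delta>1$, this gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm_bound}}
\begin{proof}
Let $A$ be the orbit ring of $P$, of length $N=n/m$. Since $\sigma^N=1$, we have $r_V\mid N$, and $u=\sigma^{r_V}$ has order $N/r_V$. Choose $x_i\in M$ lifting a basis of $V$, and give each weight $\frac12$. As $u$ is trivial on $V$,
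\[
\Delta x_i\in M^2+\pi A\subseteq I_1.
\]
Lemma \ref{lem_weights} with $\delta=\frac12$ shows that $N/r_V=p^e\le2\kappa$.

If $N=p=2$, then $\dim V\le1$. Since $k^*$ has odd order, $r_V=1$. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm_converse}}
The main step is the case $r=1$, which we treat using Mahler's basis. In this subsection $\Delta=\sigma-1$. Let $N=p^e$ with $e\ge1$. For $i\ge0$ define $B_i\in C$ by $B_i(t)=\binom ti$ for $0\le t<N$. Then $B_0,\dots,B_{N-1}$ is an $R$-basis of $C$, and $B_i=0$ for $i\ge N$. We have
\begin{align}
B_iB_j&\in\binom{i+j}{i}B_{i+j}+\sum_{l<i+j}\Z B_l,\label{eq_prod}\\
\Delta B_i&=B_{i-1}-\binom Ni B_{N-1}\qquad(0<i<N).\label{eq_diff}
\end{align}
The first formula holds for the binomial polynomials themselves. The second follows from Pascal's rule, since $B_{N-1}$ is the indicator function of $N-1$.

\begin{prop}\label{prop_construct}
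If $e\ge1$ and $N=p^e\le2\kappa$, there is an orbit ring $A$ of length $N$ with $\pi B_1\in A$ and $r(A)=1$.
\end{prop}

\begin{proof}
For integers $w\ge1$ put
\[
F_w=\bigoplus_{i=0}^{N-1}\pi^{\lceil(w+i)/2\rceil}R\,B_i\subseteq\pi C.
\]
Then $F_{w+2}=\pi F_w$, and $F_w/F_{w+1}$ is spanned by the elements
\[
b_{w,i}=\pi^{(w+i)/2}B_i,\qquad 0\le i<N,\quad i\equiv w\pmod 2.
\]
By \eqref{eq_prod} we have $F_wF_{w'}\subseteq F_{w+w'}$ and, for $i+j<N$,
\begin{equation}\label{eq_graded}
b_{w,i}\,b_{w',j}\equiv\binom{i+j}{i}b_{w+w',i+j}\pmod{F_{w+w'+1}}.
\end{equation}

We claim that $\Delta F_w\subseteq F_{w+1}$. By \eqref{eq_diff} it suffices to check that
\[
2v\left(\binom Ni\right)\ge N-i\qquad(0<i<N).
\]
If $i\ge N/p$, then $p$ divides $\binom Ni$ and $N-i\le N(p-1)/p\le2v(p)$. If $i<N/p$, then $p^2$ divides $\binom Ni$ and $N\le2\kappa\le4v(p)$. This proves the claim.

\emph{Suppose that $p$ is odd.} Let $A=R+F_1$. It contains $b_{1,1}=\pi B_1$, which separates points, so it is an orbit ring with $M=F_1$. Put $J=M^2+\pi A$. Then $J$ contains $F_3=\pi F_1$ and $b_{2,0}=\pi$. Let $0<i<N$ be even, and let $j$ be the largest power of $p$ dividing $i$. Both $j$ and $i-j$ are odd, and $\binom ij$ is prime to $p$ by Lucas's theorem. Applying \eqref{eq_graded} to $b_{1,j}b_{1,i-j}$ gives $b_{2,i}\in J$. Hence $\Delta M\subseteq F_2\subseteq J$, and $r(A)=1$.

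\emph{Suppose that $p=2$.} Let $A=R+M$ with $M=Rb_{1,1}+F_2$. Since $M\subseteq F_1$, both $M^2$ and $\Delta M$ lie in $F_2$, so $A$ is an orbit ring. Now $J=M^2+\pi A$ contains $F_4=\pi F_2$. For odd $i<N$, \eqref{eq_graded} gives $b_{1,1}b_{2,i-1}\equiv i\,b_{3,i}\pmod{F_4}$. Hence $F_3\subseteq J$, and so $\Delta F_2\subseteq J$. It remains to consider
\[
\Delta b_{1,1}=\pi-N\pi B_{N-1}.
\]
The last term lies in $F_3$ provided that $2e\,v(2)\ge N$. This is clear for $e=1$, and for $e\ge2$ it follows from $N\le2\kappa=4v(2)$. Thus $\Delta M\subseteq J$, and $r(A)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_converse}]
By Proposition \ref{prop_realize} and Lemma \ref{lem_basic}(3), it suffices to find an orbit ring $A$ of length $rp^e$ with $r(A)=r$.

If $e=0$, take $A=R+\pi C_r$. Then $V(A)$ is the space of functions $\Z/r\Z\to k$ modulo constants. Let $f$ be the indicator function of $0$, and let $0<j<r$. The function $\sigma^jf-f$ takes the values $1$ and $-1$, and also $0$ if $r\ge3$. So it is nonconstant unless $r=p=2$. Hence $r(A)=r$.

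If $e\ge1$, let $A_0$ be the ring of Proposition \ref{prop_construct}. For $h\in A_0$ and $0\le i<r$ define $h_i\in C_{rp^e}$ by
\begin{equation}\label{eq_induce}
h_i(t)=h\bigl(\lfloor(t+i)/r\rfloor\bigr),
\end{equation}
and let $A$ be the $R$-algebra generated by all the $h_i$. We have $\sigma h_i=h_{i+1}$ for $i<r-1$ and $\sigma h_{r-1}=(\sigma h)_0$. The residues of the $r$ integers $\lfloor(t+i)/r\rfloor$ modulo $p^e$ determine $t$ modulo $rp^e$. So $A$ is an orbit ring.

Each map $h\mapsto h_i$ is an $R$-algebra homomorphism, and $\sigma^rh_i=(\sigma h)_i$. Since $r(A_0)=1$, it follows that $\sigma^r$ is trivial on $V(A)$. Now take $h=\pi B_1$ and $0<j<r$. The function $(\sigma^jh_0-h_0)/\pi$ is congruent modulo $\pi$ to $\lfloor(t+j)/r\rfloor-\lfloor t/r\rfloor$, which takes both values $0$ and $1$. As $M^2+\pi A\subseteq\pi R+\pi^2C$, the map $\sigma^j$ is nontrivial on $V(A)$. Hence $r(A)=r$.
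\end{proof}

\begin{rem}
For $K=\Q_2$ and $e=2$, Proposition \ref{prop_construct} yields the cycle
\[
(0,0)\mapsto(2,0)\mapsto(4,4)\mapsto(6,12)\mapsto(0,0)
\]
of the map $(x,y)\mapsto\bigl(x+2-\tfrac13y(x-4),\ y+2x-y(x-4)\bigr)$. Modulo $2$, this map fixes the origin and has derivative the identity there.
\end{rem}

\subsection{Proof of Theorem \ref{thm_dim}}
\begin{proof}
Let $A$ be the orbit ring of $P$, of length $\ell p^s$. Put $\tau=\sigma^{p^s}$, $u=\sigma^\ell$, and $\Delta=u-1$. By Theorem \ref{thm_bound}, $\tau$ has order $\ell$ on $V$.

Let $R'$ be an unramified extension of $R$ containing the group $\mu_\ell$ of $\ell$-th roots of unity, which we identify with its reduction. Then $A'=A\otimes_RR'$ is an orbit ring over $R'$, and $\kappa$ is unchanged. The ring $A'$ and its maximal ideal $M'$ are the direct sums of their $\tau$-eigenspaces.

Let $S\subseteq\mu_\ell$ be the set of eigenvalues other than $1$ of $\tau$ on $V$. It generates $\mu_\ell$. Both $S$ and the multiplicities of the eigenvalues are invariant under $\chi\mapsto\chi^q$. Any subset $S'$ that generates $\mu_\ell$ and is stable under $\chi\mapsto\chi^q$ satisfies
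\begin{equation}\label{eq_S}
\#S'\ge c(\ell),
\end{equation}
because the companion matrix of $\prod_{\chi\in S'}(T-\chi)\in k[T]$ has order $\ell$.

For $\chi\in S\cup\{1\}$, let $t_\chi+1$ be the dimension of the $\chi$-eigenspace of $M'/M'^2$. By Lemma \ref{lem_basic}(3),
\begin{equation}\label{eq_count}
\#S+\sum_\chi t_\chi=\dim V\le d.
\end{equation}
Thus $t=d-c(\ell)$ satisfies $t\ge\sum t_\chi\ge0$.

Since $u$ has order $p^s$, the operator $\Delta$ is nilpotent on each of these eigenspaces. So we can choose $\chi$-eigenvectors $x_{\chi,0},\dots,x_{\chi,t_\chi}\in M'$ lifting a basis of the eigenspace, with $x_{1,0}=\pi$, such that $\Delta x_{\chi,i}$ is an $R'$-linear combination of
\begin{itemize}
\item the $x_{\chi,j}$ with $j<i$, and
\item monomials of degree at least $2$ in all the $x$'s, with $\tau$-eigenvalue $\chi$.
\end{itemize}
Put $\delta=1/\max\{1,2t\}$, and give $x_{\chi,i}$ the weight $1-i\delta\in[\frac12,1]$. By Lemma \ref{lem_weights}, it suffices to show that each term above has weight at least $1-i\delta+\delta$. Since $\Delta\pi=0$, we may assume $(\chi,i)\ne(1,0)$.

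The claim is clear for the linear terms. It is also clear if $t=0$, when all weights are $1$. So let $t\ge1$. A monomial of degree at least $3$ has weight at least $\frac32\ge1+\delta$. A quadratic monomial $x_{\psi,j}x_{\psi',j'}$ has weight $1+(2t-j-j')\delta$. This is large enough unless $i=0$ and $j=j'=t$.

Suppose that this last case occurs. Then $\chi\in S$. By \eqref{eq_S} and \eqref{eq_count}, we have $\psi=\psi'$, $\#S=c(\ell)$, and $t_\rho=0$ for all $\rho\ne\psi$. As $\chi=\psi^2\ne1$, we have $\psi\in S$ and $\psi\ne\chi$. Since $\psi$ is the only repeated eigenvalue on $V$, we have $\psi^q=\psi$, and hence $\chi^q=\chi$. But then $S\setminus\{\chi\}$ is stable under $q$-th powers and generates $\mu_\ell$. This contradicts \eqref{eq_S}.
\end{proof}

\begin{rem}
Let $p$ be odd and $v(p)=1$, a case covered by Pezda's classification \cite{Pezda15}. For $s\ge1$, Theorem \ref{thm_dim} reads $d\ge c(\ell)+\frac12p^{s-1}(p-1)$, and this is sharp for all $\ell$ and $s$. Indeed, by \eqref{eq_prod} and \eqref{eq_diff},
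\[
R+\sum_{i\le(p-1)/2}R\,\pi B_i+\pi^2C_p
\]
is an orbit ring of length $p$ with $\dim V=(p-1)/2$. Applying \eqref{eq_induce} with $r=p^{s-1}$ gives length $p^s$ with $p^{s-1}(p-1)/2$ generators. Now adjoin the coordinates of an orbit of length $\ell$ in $\pi R^{c(\ell)}$ under a matrix of order $\ell$ in $\GL_{c(\ell)}(R)$.
\end{rem}

\section{Proof of Theorem \ref{thm_max}}\label{sect_max}
By Section \ref{sect_rings}, $B(K,d)$ is the largest length of an orbit ring $A$ with $\dim V(A)\le d$. Part (1) follows from Proposition \ref{prop_realize} and the inequality $m\le\#\P^d(k)$.

Let $\omega$ generate $\mu(K_d)$, and fix an $R$-basis of the ring of integers of $K_d$. The $d$ coordinates of the function $t\mapsto\pi\omega^t$ generate an orbit ring of length $\#\mu(K_d)$. Hence $B(K,d)\ge\#\mu(K_d)$ for all $d\ge1$. If $K_d$ contains a primitive $p^a$-th root of unity, then $\#\mu(K_d)\ge(q^d-1)p^a$.

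It remains to prove the upper bounds. Let $A$ be an orbit ring of length $N=\ell p^s$ with $p\nmid\ell$ and $\dim V(A)\le d$, and put $t=d-c(\ell)$. The powers of a $c\times c$ matrix lie in an algebra of dimension at most $c$. Therefore
\begin{equation}\label{eq_ell}
\ell\le q^{d-t}-1\qquad\text{if }\ell>1.
\end{equation}

One configuration in residue characteristic $2$ needs a separate argument.

\begin{lem}\label{lem_two}
Suppose that $p=2$, that $N$ is a power of $2$, and that $\sigma$ acts on $M/M^2$ as a single Jordan block of size $3$. Then $N\le2\kappa$.
\end{lem}

\begin{proof}
Let $\Delta=\sigma-1$. Choose $x\in M$ such that $x$, $y=\Delta x$, and $z=\Delta^2x$ give a basis of $M/M^2$. The kernel of $\Delta$ on $M/M^2$ is spanned by $\pi$. So $x$ and $y$ generate $A$, and
\[
z=\gamma\pi+\beta xy+f,\qquad\gamma\in R^*,\quad\beta\in R,\quad f\in(\pi x,\pi y,x^2,y^2)A.
\]
We apply Lemma \ref{lem_weights} to the four generators $x,y,x^2,y^2$. They satisfy
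\[
\Delta x=y,\qquad\Delta y=z,\qquad\Delta(x^2)=2xy+y^2,\qquad\Delta(y^2)=2yz+z^2.
\]
If $\beta\in\pi R$, give them the weights $0,\frac12,1,\frac32$. Then $z\in I_1$, the hypothesis of the lemma holds with $\delta=\frac12$, and $N\le2\kappa$.

We show that $\beta$ cannot be a unit. Suppose it is, and use the weights $\frac13,\frac23,\frac43,\frac53$. Then $f\in I_{4/3}$ and $z\in I_1$, and the hypothesis of the lemma holds with $\delta=\frac13$. Modulo $I_{5/3}$ we have
\[
\Delta^3x=\beta(xz+y^2+yz)+\Delta f\equiv\beta xz=\beta(\gamma\pi x+\beta x^2y+xf)\equiv\beta\gamma\pi x.
\]
Applying $\Delta^2$ gives $\Delta^3z\equiv\beta\gamma\pi z\pmod{I_{7/3}}$. By induction,
\[
\Delta^{3j}z\equiv(\beta\gamma\pi)^jz\pmod{I_{j+4/3}}.
\]
Since $v(z)=1$, we conclude that $v(\Delta^{3j}z)=j+1$ for all $j$.

On the other hand, $\Delta$ is diagonalizable on $C\otimes\overline{K}$, with eigenvalues $\zeta-1$ for $\zeta^N=1$. These have valuation at least $\frac13$ by Lemma \ref{lem_weights}(2). Equality is impossible, since a nonzero eigenvalue has valuation $2v(2)/2^i$ for some $i$. Hence $v(\Delta^{3j}z)-j\to\infty$, a contradiction.
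\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_max}(2)]
Suppose that $\ell>1$. Theorem \ref{thm_dim} gives $p^s\le\kappa\max\{1,2t\}\le\kappa p^t$, so $s\le t+a$. By \eqref{eq_ell},
\[
N\le(q^{d-t}-1)q^tp^a\le(q^d-1)p^a.
\]

Suppose that $\ell=1$. Then $\sigma$ is unipotent on $M/M^2$, which has dimension at most $d+1$. Let $p^j$ be its order there. Apply Lemma \ref{lem_weights} to $u=\sigma^{p^j}$ and a set of generators in $M$, with all weights and $\delta$ equal to $1$. This gives $p^{s-j}\le\kappa$, so $N\le p^{j+a}$.

Unless $p=d=2$, we have $p^{d-1}\ge d+1$. Then $p^j\le p^{d-1}\le q^d-1$, and we are done. If $p=d=2$ and $j\le1$, then $N\le2^{a+1}$. If $p=d=2$ and $j=2$, then Lemma \ref{lem_two} applies and again $N\le2^{a+1}$. In both cases $N<(q^2-1)2^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_max}(3)]
Write $\#\mu(K_d)=(q^d-1)p^b$. We assume that $q>2\kappa$ and $N>(q^d-1)p^b$, and we construct a primitive $p^{b+1}$-th root of unity in $K_d$. We keep the notation $\tau$, $u$, $S$ from the proof of Theorem \ref{thm_dim}.

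\emph{Step 1: the action on the cotangent space.} If $t\ge1$, then $p^s\le2t\kappa<tq\le q^t$. As $\ell\le q^{d-t}$, this gives $N<q^d$, contrary to assumption. So $t=0$ and $p^s\le\kappa<q$. By \eqref{eq_S} and \eqref{eq_count}, $\#S=\dim V(A)=d$.

Let $d_1,d_2,\dots$ be the sizes of the orbits of $\chi\mapsto\chi^q$ on $S$. Then $\ell$ divides the least common multiple of the $q^{d_i}-1$. If there are at least two orbits, this multiple is at most $(q^d-1)/(q-1)$, and again $N<q^d$. Hence $S=\{\chi^{q^i}:1\le i\le d\}$ with $\chi$ of order $\ell$, and
\[
\ell=(q^d-1)/h\qquad\text{for an integer }h<p^{s-b}.
\]
In particular $s>b$. Put $g=\gcd(\ell,q-1)$. Since $q-1$ divides $h\ell$, it divides $hg$, so $g\ge(q-1)/h$.

\emph{Step 2: approximating a root of unity.} Take $R'$ to be the ring of integers of $K_d$. Choose generators $x_1,\dots,x_d\in M'$ of $A'$ with $\tau x_i=\chi^{q^i}x_i$. A monomial $x^\alpha$ has the same eigenvalue as $x_i$ only if $\sum_j\alpha_jq^j\equiv q^i\pmod\ell$. This forces $\alpha\ne0$ and $|\alpha|\equiv1\pmod g$. As $u$ commutes with $\tau$ and the $d$ eigenvalues are distinct, there are $\lambda_i\in R'$ with
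\[
ux_i=\lambda_ix_i+(\text{terms of degree at least }g+1).
\]
Let $\zeta$ be a primitive $p^s$-th root of unity, and let $L=L_\zeta$ be the functional \eqref{eq_L} on $A'$. The numbers $v(L(x^\alpha))-|\alpha|$ are nonnegative and not all infinite, and the finite ones lie in a discrete set. Choose $\alpha$ for which this number is least. Since $L\circ u=\zeta L$, there are $c_\beta\in R'$ with
\[
(\zeta-\lambda^\alpha)L(x^\alpha)=\sum_{|\beta|\ge|\alpha|+g}c_\beta L(x^\beta).
\]
By the choice of $\alpha$, the right side has valuation at least $v(L(x^\alpha))+g$. Therefore $v(\zeta-\lambda^\alpha)\ge g$.

\emph{Step 3: Krasner's lemma.} Put $j=s-b-1\ge0$. Then
\[
p^jg\ge\frac{p^j(q-1)}{h}>\frac{q-1}{p}\ge\frac{q}{2p}>\frac{v(p)}{p-1}.
\]
If $v(y-1)=\theta>0$, then $v(y^p-1)\ge\min\{p\theta,\theta+v(p)\}$. So taking a $p$-th power never decreases $\theta$, and it multiplies $\theta$ by at least $p$ as long as $\theta\le v(p)/(p-1)$. Applying this $j$ times to $y=\lambda^\alpha/\zeta$ gives
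\[
v\bigl(\zeta^{p^j}-(\lambda^\alpha)^{p^j}\bigr)>\frac{v(p)}{p-1}.
\]
The difference of two distinct roots of unity of $p$-power order has valuation at most $v(p)/(p-1)$. Since $(\lambda^\alpha)^{p^j}\in K_d$, Krasner's lemma shows that $\zeta^{p^j}\in K_d$. This root of unity has order $p^{b+1}$, contradicting the definition of $b$.
\end{proof}

\begin{rem}
The inequality $q>2\kappa$ cannot be replaced by $q\ge2\kappa$. Let $q$ be a power of an odd prime $p$, and let $\zeta$ be a primitive $q$-th root of unity. Let $K$ be the unramified extension of $\Q_p(\zeta+\zeta^{-1})$ whose residue field has $q$ elements. Then $q=2\kappa$ and $\#\mu(K)=q-1$.

The automorphism $x\mapsto\zeta+\zeta^{-1}-1/x$ of $\P^1_R$ has order $q$. Its nontrivial iterates fix only $\zeta^{\pm1}\notin K$, while its reduction fixes $1$. So $P=1$ has $m=1$ and $n=q$, and $B(K,1)>\#\mu(K)$. The case $q=3$ also shows that the hypothesis $d\ge2$ is needed in Theorem \ref{thm_max}(2).
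\end{rem}

\end{document}
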